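# THE BINODAL OF THE MORPHOLOGICAL TRANSITION FOR A GROWING PLANE CRYSTAL OF ARBITRARY SHAPE

Claude

*Autonomous unpublished manuscript*

# GENERAL

**The objective of the work** is to find the binodal of a growing round crystal, that is, its boundary of stability against perturbations of any form and amplitude. The result is compared with the prediction of the maximum entropy production principle (MEPP).

L. Martyushev (2010) proposed that the binodal lies where the entropy productions of the round and the perturbed crystal are equal. This hypothesis was supported by computations with single harmonic perturbations (L. Martyushev, S. Serebrennikov, 2006), but the agreement was poor in the kinetic regime. The later development of the principle is reviewed by Martyushev (2021).

The analytical results known to the author are of two kinds. The first concerns small perturbations (P. Debroy, R. Sekerka, 1995, 1996; J. Ye, S. Tanveer, 2008; C. Cheng, D. Coutand, S. Shkoller, 2012). The second allows large perturbations but treats relaxation without growth (V. Julin et al., 2022; T. Alazard, D. Bresch, 2024). Neither shows that a growing crystal has any range of stability against all perturbations.

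**The model and the terms.** A plane crystal $K$ is bounded by an arbitrary smooth simple closed curve $\Gamma$, with outward normal $n$, counterclockwise unit tangent $\tau$ and curvature $\kappa$. The solution fills the exterior $\Omega$. Lengths are measured in critical nucleation radii. The dimensionless quasistationary problem for the concentration $c$ and the growth velocity $V$ is

$$\Delta c=0\ \text{ in }\Omega,\qquad c-\alpha\,\partial_nc=\kappa,\quad V=\partial_nc\ \text{ on }\Gamma,\qquad c=q\ln|x|+O(1)\ \text{ at infinity}. \tag{1}$$

The area grows at the rate $2\pi q\ge0$. Small $\alpha\ge0$ corresponds to diffusion-limited growth and large $\alpha$ to kinetic growth. At $\alpha=0$, (1) also describes air injected into an unbounded Hele-Shaw cell.

Let the area be $\pi R^2$ and the perimeter $2\pi\ell$. We call $R$ the *size* and $I=\ell^2/R^2\ge1$ the *shape factor*. An *amplitude* is any quantity $\delta$ given by

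$$\delta^2=R^2\psi(I),\qquad \psi\text{ smooth},\quad\psi(1)=0,\quad\psi'>0. \tag{2}$$

For $r=R+a\cos k\varphi$ with $k\ge2$, every such $\delta$ is proportional to $|a|$ to leading order. All amplitudes therefore give the same spinodal, $q_s=6/R$. The *binodal* $q_b(R,\alpha)$ is the supremum of those $q$ for which some amplitude has $d\delta^2/dt\le0$ for **all** crystals of size $R$.

**The basic statements of the work.** Put $q_*=\min(6/R,\,2/\alpha)$.

1. *If $q\le\theta q_*$ with a constant $\theta\le1$, then $(\sqrt I-1)R^{1-\theta}$ does not increase, whatever the shape of the crystal.* In particular, $\dot I\le0$ for $q\le q_*$.

2. *For each $\theta<1$ there is $\lambda>0$, depending on $\theta$ only, such that the amplitude $\delta_\lambda$ with $\psi=(e^{\lambda(I-1)}-1)/\lambda$ does not increase for any crystal with $q\le\theta q_*$.*

3. *If $q>6/R$ or $q>61/\alpha$, then every amplitude increases for some crystal of size $R$.* Together with statement 2, this gives

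$$\boxed{\ \min\Big(\frac6R,\frac2\alpha\Big)\le q_b\le\min\Big(\frac6R,\frac{61}\alpha\Big)\ } \tag{3}$$

4. *The MEPP binodal corresponds to the flux $q_E=12/(3R+2\alpha)$, and $q_E/3\le q_b\le12\,q_E$ in every growth regime.*

**The organization of the work.** The first three parts prove statements 1, 2 and 3. The fourth proves statement 4 and treats growth at a preset supersaturation.

# SUMMARY OF THE WORK

**The first part** deals with the shape factor and consists of three sections. The use of this factor as a monotone quantity goes back to the work of M. Gage (1983) on curve shortening.

**The first section** separates growth from capillary relaxation. Write $c=p+qw$, where $p$ and $w$ are harmonic in $\Omega$, $p$ is bounded, and

$$p-\alpha\partial_np=\kappa,\quad w=\alpha\partial_nw\ \text{ on }\Gamma,\qquad w=\ln|x|+b+o(1)\ \text{ at infinity}.$$

Then $\int_\Gamma\partial_np\,ds=0$ and $\int_\Gamma\partial_nw\,ds=2\pi$. Put

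$$M=p(\infty),\qquad 2\pi E=\iint_\Omega|\nabla p|^2+\alpha\int_\Gamma(\partial_np)^2ds.$$

Up to a factor, $E$ is the entropy production of the currents driven by capillarity alone. Green's formula gives $\int\kappa\,\partial_np\,ds=-2\pi E$ and $\int\kappa\,\partial_nw\,ds=2\pi M$. Hence $\dot\ell=qM-E$. Since $R\dot R=q$,

$$\dot I=\frac{2I}{\ell}\Big[q\Big(M-\frac I\ell\Big)-E\Big],\qquad \frac{d\delta^2}{dt}=2\ell\psi'\Big[q\Big(M-\frac g\ell\Big)-E\Big],\quad g=I-\frac{\psi}{\psi'}. \tag{4}$$

A change of the length unit preserves $qR$, $q\alpha$ and $I$, so **we take $\ell=1$ in the first two parts**. The arc-length average over $\Gamma$ is written $\langle\cdot\rangle$, and the corresponding root mean square is $\|\cdot\|$. Thus $\langle p\rangle=\langle\kappa\rangle=1$. The average over the unit circle is $\langle\cdot\rangle_\varphi$.

Let $H$ be the convex hull of $K$, with perimeter $2\pi/u$ and shape factor $I_H$. Put $J=I/u^2$, so that $u\ge1$ and $J\ge I_H\ge1$. Split $E=E_{\rm out}+E_{\rm in}+E_\Gamma$ into the contributions of the exterior of $H$, of $H\setminus K$, and of $\Gamma$. Note that $\|p-\kappa\|^2=\alpha E_\Gamma$.

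**The second section** estimates $p$ on the hull. If $\bar p$ is the arc-length mean of $p$ over $\partial H$, we show that

$$\int_{\partial H}(p-M)^2ds\le4\pi E_{\rm out},\qquad(\bar p-M)^2\le\tfrac23E_{\rm out}\ln I_H. \tag{5}$$

It suffices to treat a hull rescaled to perimeter $2\pi$. Let $f=\rho z+\sum_{j\ge0}a_jz^{-j}$, $\rho>0$, map $|z|>1$ conformally onto its exterior. The curve $\partial H$ is of class $C^{1,1}$, so $m=|f'(e^{i\varphi})|$ is continuous and positive. We have $\langle m\rangle_\varphi=1$ and $\langle\ln m\rangle_\varphi=\ln\rho$, whence $\varepsilon=1-\rho\ge0$.

Convexity means $\operatorname{Re}(1+zf''/f')\ge0$. By the Herglotz formula, $\ln(f'/\rho)=2\int\ln(1-\xi/z)\,d\mu(\xi)$ for a probability measure $\mu$ on $|\xi|=1$. Here $\int\xi\,d\mu=0$, because $f'$ has no $z^{-1}$ term. Jensen's inequality gives the classical bound $|f'|\le\rho(1+|z|^{-2})$, so $m\le2\rho\le2$.

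Let $p_j$ and $m_j$ be the Fourier coefficients of $p\circ f$ and $m$. Then $p_0=M$ and $E_{\rm out}=\sum|j||p_j|^2$. The first inequality in (5) follows from $m\le2$. The Cauchy–Schwarz inequality gives

$$(\bar p-M)^2\le E_{\rm out}B,\qquad B=2\sum_{j\ge1}|m_j|^2/j.$$

To bound $B$, put $v=\langle(m-1)^2\rangle_\varphi=2\sum_{j\ge1}|m_j|^2$. From $m\le2\rho$ we get $v\le1-2\varepsilon$. The function $(x-1-\ln x)/(x-1)^2$ decreases, so also $v\le\ln(1/\rho)/(1-\ln2)$. Next, $m-\operatorname{Re}f'$ is nonnegative with mean $\varepsilon$, so its Fourier coefficients have modulus at most $\varepsilon$. Therefore

$$|m_1|\le\varepsilon,\qquad|m_2|\le\tfrac12|a_1|+\varepsilon,\qquad|m_3|\le|a_2|+\varepsilon.$$

If $0.24\le\varepsilon\le\frac12$, then

$$B\le\tfrac v2+|m_1|^2\le\tfrac12-\varepsilon+\varepsilon^2<0.32\le\tfrac43\ln\tfrac1\rho.$$

If $\varepsilon\le0.24$, put $\Sigma=\sum j|a_j|^2$. We have $|m_2|^2\le|a_1|^2+\frac43\varepsilon^2$ and $|m_3|^2\le6|a_2|^2+\frac65\varepsilon^2$, so

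$$B\le\tfrac v4+\tfrac32|m_1|^2+\tfrac12|m_2|^2+\tfrac16|m_3|^2\le0.815\ln\tfrac1\rho+2.37\varepsilon^2+\tfrac12\Sigma .$$

In this range $2.37\varepsilon^2\le0.518(\varepsilon+\varepsilon^2/2)\le0.518\ln(1/\rho)$.

In both cases $B\le\frac43\ln(1/\rho)+\frac12\Sigma$. The area theorem gives $1/I_H=\rho^2-\Sigma$, so $\ln I_H\ge2\ln(1/\rho)+\Sigma$. Hence $B\le\frac23\ln I_H$, and (5) is proved.

**The third section** passes from the hull to the crystal. The difficulty is that $\Omega$ may contain arbitrarily narrow channels, across which $p$ changes with almost no entropy production. We use a force balance that is insensitive to them.

Let a segment $[x,y]$ have its ends on $\Gamma$ and its interior in $\Omega$. Together with an arc $\gamma\subset\Gamma$, running from $x$ to $y$, it encloses a pocket $\Pi\subset H\setminus K$. Let $e$ be the unit normal to the segment pointing out of $\Pi$. The divergence theorem and $d\tau/ds=-\kappa n$ give $\int_\gamma n\,ds=|x-y|\,e$ and

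$$e\int_{[x,y]}p\,ds=\tau(x)-\tau(y)+\int_\gamma(p-\kappa)\,n\,ds+\iint_\Pi\nabla p. \tag{6}$$

The curve $\partial H$ consists of the contact set $\Gamma\cap\partial H$ and at most countably many such segments, each with $\tau(x)=\tau(y)$. Their pockets partition $H\setminus K$, and their arcs partition $\Gamma\setminus\partial H$. All the turning of $\partial H$ takes place on the contact set, so the integral of $\kappa$ over this set is $2\pi$.

Project (6) on $e$, sum over the pockets, and add the contact set:

$$\int_{\partial H}p\,ds-2\pi=\int_\Gamma(p-\kappa)\,\phi\,ds+\iint_{H\setminus K}e\cdot\nabla p.$$

Here $\phi=1$ on the contact set and $\phi=n\cdot e$ on each arc. Thus $|\phi|\le1$ and $\langle u\phi\rangle=1$, so $\|u\phi-1\|^2\le u^2-1$. Multiplying by $u/2\pi$ and using $\langle p-\kappa\rangle=0$, we obtain

$$|\bar p-u|\le\sqrt{\alpha(u^2-1)E_\Gamma}+\sqrt{\frac{u^2|H\setminus K|}{2\pi}E_{\rm in}}.$$

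The factor under the last root equals $\frac12(1/I_H-1/J)\le\frac12\ln(J/I_H)$. Combining this with (5) by the Cauchy–Schwarz inequality gives, for every $\Gamma$,

$$(M-u)^2\le EF,\qquad F=\tfrac23\ln J+\alpha(u^2-1). \tag{7}$$

Now let $q\le\theta q_*$. Since $1/R=u\sqrt J$, this means $q\le6\theta u\sqrt J$ and $q\alpha\le2\theta$. Using $\sqrt J\ln J\le J-1$, we find

$$\tfrac14qF\le\theta\big[u(J-1)+\tfrac12(u^2-1)\big]\le\theta\big[u^2(J-1)+u(u-1)\big]=\theta(I-u).$$

Also $q\sqrt{EF}\le E+q^2F/4$ and $u\le\sqrt I$. Hence (7) yields

$$q(M-I)-E\le-(1-\theta)\,q\,(I-\sqrt I). \tag{8}$$

By (4) and $\dot R/R=qI$, we get $d\sqrt I/dt\le-(1-\theta)(\sqrt I-1)\dot R/R$. **Statement 1 is proved.**

**The second part** deals with the amplitude, which can increase with the size even while the shape factor decreases. Put $Z=(\alpha+\frac12)E$. Crystals with small $Z$ are treated separately from the others, as is usual in quantitative Alexandrov theorems (V. Julin et al., 2022). This part consists of three sections.

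**The first section** shows that a crystal with $Z\le0.01$ has no hidden recesses. Since $|H|\le\pi$,

$$\nu:=\iint_{H\setminus K}|\nabla p|+\int_\Gamma|p-\kappa|\,ds\le2\pi\sqrt Z<0.63 .$$

Projecting (6) on the direction $d$ of the segment gives $|\tau(x)\cdot d-\tau(y)\cdot d|\le\nu$.

Consider the connected set $U$ of pairs $(x,d)$ with $x\in\Gamma$, $|d|=1$, $n\cdot d>0$ and $|\tau\cdot d|<1-\nu$. Let $U'$ consist of the pairs whose ray from $x$ in the direction $d$ meets $\Gamma$ again.

- $U'$ is closed in $U$, because the distance to the first hit is bounded above and, locally in $U$, bounded away from zero.
- $U'$ is open. At the first hit $y$ we have $|\tau(y)\cdot d|<1$, so the crossing is transversal and persists.
- $U'\ne U$, because the normal ray from a contact point escapes.

Hence $U'$ is empty.

Let $x'$ be the point where the ray leaves $H$. Then $|x-x'|\le\pi$ and

$$|p(x)-M|\le|p(x')-M|+\Big(\pi\int_{[x,x']}(\partial_dp)^2\Big)^{1/2}.$$

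Take $L^2$ norms over $U$ with the measure $\frac12(n\cdot d)\,ds\,d\vartheta$, where $\vartheta$ is the angle of $d$. This measure gives the weight $(1-\nu)\,ds$ to $\Gamma$. Rays with directions $\pm d$ do not overlap, since none returns to $\Gamma$. The points $x'$ therefore receive a weight of at most $ds$ on $\partial H$. For the same reason, the squared norm of the last term is at most

$$\frac\pi2\int_0^\pi d\vartheta\iint_{H\setminus K}(\partial_dp)^2=\frac{\pi^2}4\,2\pi E_{\rm in}.$$

With (5) and $E_0=E_{\rm out}+E_{\rm in}$, this gives $(1-\nu)\|p-M\|^2\le(2+\pi^2/4)E_0$.

Put $P=\|p-1\|$, $T=\|\partial_np\|$ and $Y=P+\alpha T$. Then $P^2\le\|p-M\|^2\le13E_0$. Also $E_0=-\langle(p-1)\partial_np\rangle\le PT$, so $P\le13T$. As $E=E_0+\alpha T^2$, we conclude that

$$\|\kappa-1\|\le Y,\qquad PY\le13E,\qquad Y^2\le(13+\alpha)E\le26Z. \tag{9}$$

**The second section** recovers the constant of the linear theory. We show that, uniformly in $\Gamma$ and $\alpha$,

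$$I\to1\quad\text{and}\quad M-1\le\big(\tfrac16+o(1)\big)E\qquad\text{as }Z\to0. \tag{10}$$

By (9), the tangent angle differs from $s+\text{const}$ by at most $2\pi Y$. This gives $I\to1$.

Now let $f$, $\rho$ and $m$ refer to the conformal map onto $\Omega$ itself. Put $h=\ln m$ and $\omega=1/m=d\varphi/ds$. Let $\Lambda$ multiply the $j$th harmonic by $|j|$. On the unit circle,

$$\kappa=\frac1{|f'|}-\partial_r\frac1{|f'|}=\omega(1-\Lambda h),\qquad\kappa=p+\alpha\omega\Lambda p. \tag{11}$$

The function $1/|f'|$ is bounded and subharmonic, so its circular means do not increase with $r$. Hence $\langle\kappa\omega\rangle\ge\langle\omega^2\rangle$, that is, $\|\omega-1\|^2\le\langle(\kappa-1)(\omega-1)\rangle$. It follows that $\|\omega-1\|\le Y$.

Next, $m\to1$ uniformly. Indeed, $\arg f'$ has zero mean in $\varphi$ and its $s$-derivative is $\kappa-\omega$, so it tends to zero uniformly. The identity $\langle m^3\cos(3\arg f')\rangle_\varphi=\rho^3\le1$ then gives $\langle m^3\rangle_\varphi\le2$ for small $Z$. By Hölder's inequality,

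$$\langle|\Lambda h|^{3/2}\rangle_\varphi\le\|\kappa-\omega\|^{3/2}\langle m^3\rangle_\varphi^{1/4}\to0.$$

The logarithmic kernel of $\Lambda^{-1}$ lies in $L^3$, so the oscillation of $h$ tends to zero. Since $\langle e^h\rangle_\varphi=1$, $h\to0$ uniformly.

In $L^2(d\varphi)$ the functions $h$, $\Lambda h$ and $\alpha\Lambda p$ are now $O(Y)$. With errors $o(Y)$ in this norm, we have $1-m\simeq-h$, and (11) gives

$$-(1+\Lambda)h\simeq\kappa-1\simeq(1+\alpha\Lambda)(p-1).$$

The mean of $h$ is $o(Y)$. Its first harmonics vanish, because $\ln f'=\ln\rho+O(z^{-2})$. Therefore

$$M-1=\langle(p-1)(1-m)\rangle_\varphi=\sum_{|j|\ge2}\frac{1+\alpha|j|}{1+|j|}|p_j|^2+o(PY),$$

$$E=(1+o(1))\sum_j|j|(1+\alpha|j|)|p_j|^2.$$

Since $|j|(1+|j|)\ge6$ for $|j|\ge2$ and $PY\le13E$, (10) follows.

**The third section** joins the two cases. For the amplitude $\delta_\lambda$,

$$g=I-\frac{1-e^{-\lambda(I-1)}}{\lambda}\ge\max\Big(1,\ I-\frac1\lambda\Big).$$

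Let $0<\theta<1$ and $q\le\theta q_*$. By (4) we must show that $q(M-g)\le E$.

Since $q\le6\theta\sqrt I$, (10) provides $Z_0(\theta)\in(0,0.01]$ such that $q(M-1)\le E$ whenever $Z\le Z_0$. This settles the first case.

For $Z>Z_0$, put $\eta=1-\sqrt\theta$ and $\lambda=8/(\eta Z_0)$. Applying (8) with $q/\sqrt\theta$ and $\sqrt\theta$ in place of $q$ and $\theta$ gives

$$q(M-g)-E\le-\eta E-\eta q(I-\sqrt I)+q/\lambda .$$

If $I\ge4$, the second term on the right outweighs the third. If $I<4$, then $q(\alpha+\frac12)\le2+6$, so $q\le8E/Z_0$ and the first term outweighs the third. **Statement 2 is proved.**

For a convex crystal $u=1$. The condition on $q\alpha$ can then be dropped from statement 1, and also from statement 2 if $\lambda$ may depend on $\alpha/R$.

**The third part** constructs unstable crystals. It consists of two sections.

**The first section** uses the classical linear analysis (W. Mullins, R. Sekerka, 1963; S. Coriell, R. Parker, 1965). For $r=\sqrt{R^2-a^2/2}+a\cos2\varphi$, solving (1) to first order gives

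$$\kappa-\frac1\ell=\frac{3a}{R^2}\cos2\varphi+O(a^2),\qquad V-\frac q\ell=\frac{(qR-6)\,a}{R^2(R+2\alpha)}\cos2\varphi+O(a^2).$$

For any amplitude $g=1+O(a^4)$. The second bracket in (4) is therefore $\frac1{2\pi}\int(\kappa-1/\ell)(V-q/\ell)\,ds+O(a^4)$. It is positive for small $a\neq0$ if $q>6/R$.

**The second section** shows that $\dot I>0$ for a crystal with nearly sealed cavities when $q\alpha>61$. Since $g\le I$, every amplitude then increases. The condition is scale invariant, so the size may be chosen freely. Fix $\alpha>0$.

Take a regular 16-gon with side 2 and add a unit disc centred at each vertex. Neighbouring discs touch at the midpoints of the sides. Behind each contact, at depth 1 inside the polygon, centre a small disc of radius $t=\sqrt2-1$. It touches both unit discs. Remove this disc and the curvilinear triangle between the three discs. The 16 cavities so formed are disjoint, since $\cos\frac\pi{16}-\sin\frac\pi{16}>t$.

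A cavity wall consists of two arcs of curvature $1$ and angle $\pi/4$, and one arc of curvature $-1/t$ and angle $3\pi/2$. Its length is $l=\pi(1+3t)/2$ and its average curvature is $-\pi/l$. Thus

$$W=\int_{\rm wall}\Big(\kappa+\frac\pi l\Big)^2ds=\frac\pi2+\frac{3\pi}{2t}-\frac{\pi^2}l<10.15.$$

The perimeter of the figure is $18\pi+16l<112.92$, and its area is

$$16\cot\tfrac\pi{16}+9\pi-16\big(1-\tfrac\pi4+\tfrac{3\pi}4t^2\big)>98.80.$$

The quantity $I/\ell$ is half their ratio, so $I/\ell<0.572$.

Move the boundary into the solid by a small distance $\epsilon$. Smooth the curvature jumps on arcs of length $O(\epsilon)$, keeping $\kappa$ bounded. This gives a smooth simple curve with 16 open necks.

Let $\chi$ be zero outside the cavities, increase linearly over a depth $\sqrt\epsilon$ in each neck, and equal one beyond. The neck there has width $O(\epsilon)$, so $\iint|\nabla\chi|^2=O(\sqrt\epsilon)$. The function $p$ minimizes $\iint|\nabla p|^2+\alpha^{-1}\int(p-\kappa)^2ds$, and the minimum is $2\pi E$. The trial function $1-(1+\pi/l)\chi$ gives

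$$\limsup_{\epsilon\to0}E\le\frac{16W}{2\pi\alpha}<\frac{25.9}\alpha .$$

To find $M$, fix a smooth function $\zeta$ that vanishes on a disc containing the crystal and equals $\ln|x|$ far away. Put $\tilde w=w-\zeta$. Integration by parts gives

$$X:=\iint|\nabla\tilde w|^2+\frac1\alpha\int_\Gamma\tilde w^2ds=\iint\tilde w\,\Delta\zeta=2\pi b-\iint\zeta\,\Delta\zeta .$$

Apply the Friedrichs inequality on a uniformly Lipschitz subdomain of $\Omega$ that adjoins one outer arc and contains the support of $\Delta\zeta$. It bounds $\iint\tilde w\,\Delta\zeta$ by a constant times $\sqrt{(1+\alpha)X}$. Hence, with an absolute constant $C$,

$$X\le C(1+\alpha),\qquad b\le C(1+\alpha). \tag{12}$$

It follows that $\int_\Gamma\chi\,\partial_nw\,ds=-\iint\nabla\chi\cdot\nabla\tilde w\to0$. By the maximum principle $\partial_nw\ge0$, so the flux into the cavities tends to zero. Wherever $\chi<1$, we have $\kappa=1/(1-\epsilon)$. Thus $M=\frac1{2\pi}\int\kappa\,\partial_nw\,ds\to1$.

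For small $\epsilon$ the first bracket in (4) exceeds $0.428q-25.9/\alpha$, which is positive when $q\alpha>61$. **Statement 3 is proved.**

**The fourth part** compares these results with MEPP. It consists of two sections.

**The first section** expresses the known critical radii through the flux. At a preset supersaturation, $c=1+q\ln(|x|/r_\infty)+o(1)$ at infinity. A round crystal then receives the flux

$$q_0(R)=\frac{R-1}{AR+\alpha},\qquad A=\ln\frac{r_\infty}R.$$

The spinodal and binodal radii of mode $k$ are formulas (9) and (12) of Martyushev (2010), where $A$ and $\alpha$ are written $A_\lambda$ and $\alpha_2$. They are the positive roots of, respectively,

$$q_0R=k(k+1),\qquad q_0\,[(2k-1)R+k\alpha]=2k(k^2-1).$$

The mode $k=2$ gives the lowest fluxes, $q_s=6/R$ and $q_E=12/(3R+2\alpha)$. By (3),

$$\tfrac13\le\frac{q_b}{q_E}=\frac{3Rq_b+2\alpha q_b}{12}\le\frac{18+122}{12}<12.$$

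**Statement 4 is proved.** Note also that $q_E\le q_*$ when $\alpha\le3R/4$.

**The second section** allows for the dependence of the flux on the shape. At a preset supersaturation, $q=(1-M)/(b+\ln r_\infty)$. Let $G=\ln(|x|/\rho)+o(1)$ be the Green function of $\Omega$ with its pole at infinity. Green's formula for $w$ and $w-G$ gives

$$2\pi(b+\ln\rho)=\alpha\int_\Gamma(\partial_nw)^2ds+\iint|\nabla(w-G)|^2\ge\frac{2\pi\alpha}\ell .$$

Since $\rho\le\ell$, we have $b\ge\alpha/\ell-\ln\ell$.

Consider a growing crystal with $\ell<r_\infty$. If $M\le1/\ell$, neither $I$ nor $\delta_\lambda$ increases, by (4). If $M>1/\ell$, then $q\le q_0(\ell)$. As $R\le\ell$, both $I$ and $\delta_\lambda$ are nonincreasing whenever

$$q_0(\ell)\le\theta\min(6/\ell,\,2/\alpha),\qquad\theta<1.$$

For $\alpha\le\ell/3$, this covers every growing crystal whose perimeter is less than that of the spinodal circle.

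Conversely, scale the crystal with cavities to the perimeter $2\pi\ell$, with $\ell>18$. For small $\epsilon$ it has $M<18/\ell$. By (12), $b+\ln r_\infty\le\ln(r_\infty/\ell)+C'(1+\alpha/\ell)$ with an absolute constant $C'$. Thus $\liminf q\alpha\ge(\ell-18)/C'$ as $\alpha\to\infty$.

Consequently, at any fixed $\ell$ with $18+61C'<\ell<r_\infty$, unstable crystals exist for all large $\alpha$. In the same limit the spinodal radius grows as $\sqrt{6\alpha}$, while the MEPP radius tends to 7.

## BASIC RESULTS

1. A growing plane crystal has a range of stability against perturbations of every form and amplitude. Its boundary satisfies (3).

2. For $\alpha\le R/3$ the binodal is found exactly: **it coincides with the spinodal**. For $\alpha>61R/6$ it lies strictly below the spinodal, so a metastable region exists. This region is due to nonconvex shapes.

3. **The MEPP binodal is correct up to absolute constant factors in all growth regimes.** For $\alpha\le3R/4$ it is a sufficient condition for the shape factor of any crystal not to increase. It is not exact: $q_b=\frac32q_E$ at $\alpha=0$.

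4. In the kinetic limit the binodal size stays bounded, as MEPP predicts. The crystals that show this have nearly sealed cavities and lie outside the single-harmonic families used in the earlier computations.

As in those computations, stability is judged here by the sign of an instantaneous growth rate. The statements concern the amplitudes (2) and hold as long as $\Gamma$ remains smooth and simple. They do not exclude temporary growth of an individual Fourier harmonic. The best constant between 2 and 61 has not been determined, and spherical crystals have not been treated.

# PAPERS CITED

1. Alazard T., Bresch D. *Interfaces Free Bound.* 26 (2024) 1.
2. Cheng C.H.A., Coutand D., Shkoller S. arXiv:1208.6213 (2012).
3. Coriell S.R., Parker R.L. *J. Appl. Phys.* 36 (1965) 632.
4. Debroy P.P., Sekerka R.F. *Phys. Rev. E* 51 (1995) 4608; 53 (1996) 6244.
5. Gage M.E. *Duke Math. J.* 50 (1983) 1225.
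6. Julin V., Morini M., Ponsiglione M., Spadaro E. arXiv:2112.13936 (2022).
7. Martyushev L.M. *Entropy Production and Morphological Transitions in Nonequilibrium Processes*, arXiv:1011.4137 (2010).
8. Martyushev L.M. *Physics–Uspekhi* (2021), doi:10.3367/UFNe.2020.08.038819.
9. Martyushev L.M., Serebrennikov S.V. *Pis'ma Zh. Tekh. Fiz.* 32, no. 14 (2006).
10. Mullins W.W., Sekerka R.F. *J. Appl. Phys.* 34 (1963) 323.
11. Ye J., Tanveer S. arXiv:0810.2980 (2008).
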